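\documentclass[a4paper,10pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\setlist[enumerate]{leftmargin=9mm,itemsep=0pt,topsep=2pt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bd}{\partial_\infty}
\newcommand{\In}{\mathrm{In}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\lk}{\mathrm{lk}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\step}[1]{\par\smallskip\emph{#1.}}

\title{\bfseries Right-angled Coxeter groups\\ with Menger compactum boundary}
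\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every $n\geq1$ we give a necessary and sufficient condition on the nerve of a hyperbolic right-angled Coxeter group for its boundary to be the $n$-dimensional Menger compactum. The characterisation extends to a class of non-hyperbolic groups which provides examples in all dimensions. We show that for $n=2$ our condition cannot be replaced by inseparability and non-embeddability, nor by any algorithmically decidable condition.
\end{abstract}

\section{Introduction}

We study which right-angled Coxeter groups have the $n$-dimensional universal Menger compactum $\mu^n$ as their boundary. For the Menger curve $\mu^1$ and hyperbolic groups the answer is known. Nerves that are graphs were treated in \cite{DHW}, and Danielski \cite{Dan} found a sufficient condition for arbitrary nerves. Danielski, Kapovich and \'Swi\k{a}tkowski \cite{DKS} then characterised all hyperbolic Coxeter groups with boundary $\mu^1$ by inseparability, non-planarity and a cohomological condition. Non-hyperbolic examples appear in \cite{DHW,HHS}. These results rest on Anderson's theorem \cite{An}, which is specific to dimension~1. In higher dimensions there are examples coming from right-angled buildings \cite{DO}, but we know of no characterisation.

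Our main result gives one in every dimension. Its terminology is explained in Remark~\ref{r:main}.

\begin{theorem}\label{t:main}
Let $n\geq1$ and let $N$ be the nerve of a right-angled Coxeter group $W_N$. Assume that $W_N$ is hyperbolic or, more generally, that $N$ is $n$-avoidant. Then $\bd W_N$ is homeomorphic to $\mu^n$ if and only if
\begin{enumerate}[(i)]
\item for every simplex $\sigma$, the complex $N\setminus\sigma$ is $(n-1)$-connected and $H^k(N\setminus\sigma)=0$ for all $k>n$, and
\item $N$ is $n$-displaceable.
\end{enumerate}
\end{theorem}

\begin{remark}\label{r:main}
\begin{enumerate}[(i)]
\item The empty set counts as a simplex. We identify a set $U$ of vertices with the full subcomplex that it spans, and $N\setminus U$ is the full subcomplex on the other vertices. For $k\geq-1$, a $k$-connected space is non-empty.
\item A set of vertices is \emph{wide} if it spans a join of two complexes, neither of which is a simplex. The nerve is \emph{$n$-avoidant} if $N\setminus(\sigma\cup T)$ is $(n-1)$-connected for every simplex $\sigma$ and every subset $T$ of a wide set. The group $W_N$ is hyperbolic exactly when $N$ is no-$\square$, that is, has no wide sets \cite{Mou}. In that case this assumption is void. It is a higher-dimensional variant of conditions from \cite{MRT,CL}.
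\item Displaceability is defined in Definition~\ref{d:disp}. It asks for two simplicial maps, from a subdivision of the skeleton $N^{(n)}$ to a finite complex built from $N$, whose images stay apart under finitely many translations. When it holds, a finite search confirms it.
\end{enumerate}
\end{remark}

The proof uses Bestvina's characterisation of $\mu^n$, whose essential requirement is the disjoint $n$-disks property. In Subsection~\ref{s:blocks} we push disks from the Davis complex to its boundary. This follows the approach of \cite{BM}, combined with the use of punctured links in \cite{BrMe,DM}, of separated walls in \cite{BC}, and with the avoidance of products in \cite{MRT}. The main new ingredient is Theorem~\ref{t:ddp}. It shows that one pair of maps defined on $N^{(n)}$ can be folded along walls so as to separate any two $n$-disks, at any scale. Reflections were used to fold curves in the boundary in \cite{BK}.

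We give two kinds of applications. First, we obtain a sufficient condition for the boundary to be $\mu^n$ which is read directly from the nerve and makes no assumption of hyperbolicity (Theorem~\ref{t:robust}). It holds for almost all $(n+1)$-partite nerves (Corollary~\ref{c:random}). Second, we show that the search in condition (ii) is unavoidable (Theorem~\ref{t:sharp}). For $n=2$ the natural analogue of the criteria of \cite{Dan,DKS} is false, and no algorithm recognises the boundary $\mu^2$, even among hyperbolic groups whose nerves satisfy condition (i). Simple connectedness of the boundary of a hyperbolic group is known to be undecidable \cite{Und}. In our examples the boundary is always simply connected and locally simply connected, and only the disjoint disks property is in question.

\smallskip
\textbf{Organisation of the paper.} Section~\ref{s:prel} collects facts about walls, boundaries and Menger compacta. In Section~\ref{s:main} we define displaceability, prove Theorem~\ref{t:main} and comment on its assumptions. Section~\ref{s:app} contains the applications.

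\section{Preliminaries}\label{s:prel}

Our general references are \cite{Dav,BH}.

\subsection{Right-angled Coxeter groups and their boundaries}

Let $N$ be a finite flag complex with vertex set $S$, and let $W=W_N$. The Davis complex $\Sigma$ is a CAT(0) cube complex with vertex set $W$ and metric $d$. Its visual boundary is $X=\bd W_N$. We fix a metric $\delta$ on the compactum $\overline\Sigma=\Sigma\cup X$. For convex $C\subseteq\Sigma$ we write $\partial C=\overline C\cap X$.

We write $v\leq w$ if every wall separating $1$ from $v$ separates $1$ from $w$. Each cube $e$ has a least vertex $w(e)$. The set $\In(w)=\{s\in S:ws<w\}$ is a simplex. If $s\notin\In(w)$, then $\In(ws)$ consists of $s$ and the elements of $\In(w)$ adjacent to $s$.

Each wall has a label in $S$, is the fixed set of a reflection, and bounds two closed convex halfspaces $h,h^*$. We denote by $m_s$ the wall between $1$ and $s$, and by $h_s$ its halfspace containing $s$. We use the following standard facts freely.
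\begin{enumerate}[(W1)]
\item Distinct walls are disjoint or cross. Crossing walls have adjacent labels, and the reflection in either one preserves the halfspaces of the other. Two walls adjacent to a common vertex cross if and only if their labels are adjacent.
\item A vertex that is not separated from a wall by another wall is adjacent to it. Two disjoint walls that are not separated by a third are adjacent to a common vertex.
\item A geodesic not contained in a wall meets it at most once, and changes sides if this happens at an interior point. Every ray crosses infinitely many walls.
\item Two halfspaces that intersect, and both miss some vertex, are nested or have crossing walls.
\end{enumerate}

The \emph{chamber} $C_0=\bigcap_s h_s^*$ is identified with the set of $x\in[0,1]^S$ whose support is a simplex, so that $C_0\cap m_s=\{x_s=1\}$. Its translates cover $\Sigma$, and $wx=w'x$ exactly when $w^{-1}w'$ lies in the group generated by $\{s:x_s=1\}$. Rescaling barycentric coordinates, we identify
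\[N=\{x\in C_0:\max\nolimits_s x_s=1\}.\]
Then $W\cdot N^{(n)}$ is the intersection of $\Sigma^{(n+1)}$ with the union of all walls.

Let $\|w\|$ be the largest number of pairwise disjoint walls separating $1$ from $w$. The \emph{depth} of a halfspace $h\not\ni1$ is the largest $j$ for which there is a chain $h=k_j\subsetneq\dots\subsetneq k_1\not\ni1$ of halfspaces. A halfspace of depth $j>1$ lies in one of depth $j-1$. Let $K_R$ be the intersection of the halfspaces $h^*$, over all $h$ of depth $R$. It is the union of the chambers $wC_0$ with $\|w\|<R$, so it is compact. We also note the following.
\begin{enumerate}[(W5)]
\item If $k\subseteq k'\not\ni1$ are halfspaces and the wall of $k$ crosses $m_s$, then so does the wall of $k'$.
\end{enumerate}
Indeed, $m_s$ meets the interior of $k'$, and it meets the edge $[1,s]$, which lies outside $k'$.

The reflection $r$ in the wall of $h$ fixes $\partial h\cap\partial h^*$ pointwise. So there is a continuous \emph{fold} $X\to\partial h$, equal to the identity on $\partial h$ and to $r$ on $\partial h^*$.

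\begin{lemma}\label{l:fold}
Let $M\subseteq X$ be $W$-invariant and $(n-1)$-connected. If any two of the halfspaces $k_1,\dots,k_j$ are nested or have crossing walls, then $M\cap\partial k_1\cap\dots\cap\partial k_j$ is $(n-1)$-connected.
\end{lemma}
\begin{proof}
Discard the non-minimal halfspaces. By (W1) the folds onto the remaining ones commute, and their product retracts $M$ onto the intersection.
\end{proof}

\subsection{Visibility points}

\begin{definition}
A point $\xi\in X$ is a \emph{visibility point} if $\diam_\delta C_i\to0$ for every sequence of convex sets $C_i\subseteq\Sigma$ with $d(1,C_i)\to\infty$ and $\delta(\xi,C_i)\to0$. We denote the set of visibility points by $V$.
\end{definition}

The set $V$ is $W$-invariant, and $V=X$ when $W$ is hyperbolic. For fixed $\varepsilon>0$, the points admitting such a sequence with $\diam_\delta C_i\geq\varepsilon$ form a compact set. Hence $X\setminus V$ is a countable union of compact sets.

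\begin{lemma}\label{l:vis}
\begin{enumerate}[(i)]
\item For compact $Y\subseteq V$ and $\varepsilon>0$ there is $\eta>0$ such that $\diam_\delta C<\varepsilon$ for every convex $C$ with $d(1,C)>1/\eta$ and $\delta(Y,C)<\eta$.
\item If $m,m'$ are disjoint walls, then the halfspaces whose walls cross both $m$ and $m'$ have $\delta$-diameters bounded away from $0$.
\item If $h,h'$ are disjoint halfspaces and $\xi\in\partial h\cap\partial h'$, then infinitely many walls cross the walls of both $h$ and $h'$, and $\xi\notin V$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) follows by compactness. In (ii), such a halfspace is invariant under the product of the reflections in $m$ and $m'$. This product has infinite order, so the closure of the halfspace contains both ends of its axis.

In (iii) we have $h'\subseteq h^*$ and $h\subseteq h'^*$, so $\xi$ is represented by a ray $\gamma$ in the wall of $h$ and by a ray $\gamma'$ in the wall of $h'$. The distance from a ray to a halfspace that it has left grows linearly. Hence all but finitely many of the walls crossed by $\gamma$ are crossed by $\gamma'$. Their halfspaces containing a tail of $\gamma$ leave every compact set, and by (ii) their diameters do not tend to $0$.
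\end{proof}

\subsection{Menger compacta}

A compactum has the \emph{disjoint $n$-disks property} if every pair of maps from $I^n$ into it is a uniform limit of pairs with disjoint images. We write $LC^{n-1}$ for locally $(n-1)$-connected.

\begin{proposition}[\cite{Bes88}]\label{p:bes}
A metrisable compactum is homeomorphic to $\mu^n$ if and only if it has dimension at most $n$, is $(n-1)$-connected and $LC^{n-1}$, and has the disjoint $n$-disks property.
\end{proposition}

(The dimension is then exactly $n$, since such a space contains a copy of $I^n$.) By \cite[Corollary 8.5.5]{Dav} and \cite[Theorem 1.7]{Bes96},
\begin{equation}\label{e:dim}
\dim X=\max\{k:\widetilde H^k(N\setminus\sigma)\neq0\text{ for some simplex }\sigma\}.
\end{equation}

A closed set $E\subseteq X$ is a \emph{$Z_n$-set} if the maps $I^n\to X\setminus E$ are dense among the maps $I^n\to X$. The next fact is well known, cf.\ \cite{Tor}.

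\begin{lemma}\label{l:Z}
If $X$ is $(n-1)$-connected and $LC^{n-1}$, and $E$ is a countable union of $Z_n$-sets $E_i$, then $X\setminus E$ is $(n-1)$-connected.
\end{lemma}
\begin{proof}
Let $\beta:S^k\to X\setminus E$, where $-1\leq k<n$. Its extensions $D^{k+1}\to X$ form a non-empty complete metric space, in which those missing $E_i$ form an open set. This set is dense. Indeed, approximate a given extension by a map missing $E_i$, and correct it on a thin collar by a short homotopy to $\beta$. Such a homotopy exists by $LC^{n-1}$, and it misses $E_i$ because $\im\beta$ is at positive distance from $E_i$. Now apply Baire's theorem.
\end{proof}

\section{Displaceability and proof of the main theorem}\label{s:main}

\subsection{Building blocks}\label{s:blocks}

A \emph{barrier} is a chain of halfspaces $k_1\supsetneq\dots\supsetneq k_6$ such that, for each $i$, only finitely many walls cross the walls of both $k_i$ and $k_{i+1}$. We write $v\ll w$ if $v\leq w$ and some barrier has $v\notin k_1$ and $w\in k_6$. In this case $1\notin k_1$. Hence $v'\leq v\ll w\leq w'$ implies $v'\ll w'$.

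\begin{lemma}\label{l:barrier}
\begin{enumerate}[(i)]
\item For each barrier there is a bounded set which meets every geodesic from $k_{i-1}^*$ to $k_{i+1}$, for $2\leq i\leq5$.
\item Let $v_0<v_1<\cdots$ be an infinite sequence. Then $v_0\ll v_j$ for some $j$, or a tail of the sequence lies in a coset of $W_J$ for a wide set $J$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Fix such a geodesic $\gamma_0$, crossing the wall of $k_i$ at $z_0$, and let another one cross it at $z$. A wall $m$ separating $z$ from $z_0$ crosses the wall of $k_i$. Suppose that $m$ misses $\gamma_0$ and the walls of $k_{i\pm1}$. Then the connected set $k_{i-1}^*\cup\gamma_0\cup k_{i+1}$ lies on one side of $m$. By convexity this side contains both $z_0$ and $z$, a contradiction. So $m$ belongs to a finite set independent of $z$, which bounds $d(z,z_0)$.

(ii) Refine the sequence to a geodesic edge path, and let $E$ be the set of labels that occur on it infinitely often. We may assume that $E$ lies in no wide set. Consider the graph of non-adjacency on $E$. It has no isolated vertex, since two late occurrences of such a label would cancel. It is therefore connected, as otherwise $E$ would be wide. The set $E^\perp$ of vertices adjacent to all of $E$ is a simplex, as otherwise $E\cup E^\perp$ would be wide.

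Choose a subsequence of edges whose labels form a walk in this graph visiting every vertex infinitely often. Consecutive chosen walls are disjoint, so the chosen walls bound a nested sequence of halfspaces missing $v_0$. Take six of them, with all labels of $E$ occurring between any two. A wall that crosses two of the six walls crosses the chosen walls between them, so its label is in $E^\perp$. Suppose that two walls crossing the same pair are disjoint. Any wall separating them also crosses this pair, so we may assume that there is none. By (W2) and (W1) their labels are then distinct and non-adjacent, which is impossible. Thus the walls crossing the pair cross one another, and there are finitely many of them. The six halfspaces form a barrier.
\end{proof}

Call $T\subseteq S$ \emph{negligible} if it is empty or contained in a wide set. For a vertex $v$ of a convex subcomplex $\Omega\subseteq\Sigma$, put $\Out_\Omega(v)=\{s\in S:v<vs\in\Omega\}$. A set $D$ of vertices of $\Omega$ is a \emph{lower set} if $u\leq v\in D$ and $u\in\Omega$ imply $u\in D$. We write $\Omega\setminus D$ for the union of the cubes of $\Omega$ with no vertex in $D$.

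\begin{lemma}\label{l:lower}
Let $\Omega\neq\emptyset$ be a convex subcomplex such that $\Out_\Omega(v)\setminus T$ is $(n-1)$-connected for all vertices $v$ and all negligible $T$. Let $D$ be a lower set in which every infinite increasing sequence has a tail in a coset of some $W_J$ with $J$ wide. Then $\Omega\setminus D$ is $(n-1)$-connected.
\end{lemma}
\begin{proof}
Suppose that $\beta:S^k\to\Omega\setminus D$ does not extend to $D^{k+1}$, where $-1\leq k<n$. An extension involves only finitely many cubes. So, by Zorn's lemma, there is a minimal lower set $D'\subseteq D$ such that $\beta$ does not extend in $\Omega\setminus D'$. It is non-empty because $\Omega$ is contractible.

There are $v\in D'$ and a negligible $J$ such that $P=\{u\in D':u\geq v\}$ is contained in $vW_J$. Otherwise, list the negligible sets periodically as $J_1,J_2,\dots$, and choose $v_1\leq v_2\leq\cdots$ in $D'$ with $v_j^{-1}v_{j+1}\notin W_{J_j}$. This sequence contradicts the assumption on $D$.

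By minimality, $\beta$ extends in $\Omega\setminus(D'\setminus P)$. Hence it extends in $\Omega\setminus(D'\setminus(P\cap B))$ for some finite convex subcomplex $B$. Remove the vertices of $P\cap B$ from this complex one at a time, in order of increasing length. When $u$ is removed, no vertex below $u$ is present. We claim that the link of $u$ is then $\Out_\Omega(u)\setminus T$, where
\[T=\{s\in\Out_\Omega(u):us\in P\setminus B\}\subseteq J.\]
Consider the cube at $u$ given by a simplex of $\Out_\Omega(u)\setminus T$. If its vertex $us_1\cdots s_j$ is in $D'$, then all the $us_i$ are in $P$, and hence in $B$. By convexity $us_1\cdots s_j\in P\cap B$. So all vertices of the cube are present, which proves the claim.

Thus each removal deletes a cone over an $(n-1)$-connected complex. Up to homotopy this deletes only cells of dimension greater than $n$. Therefore $\beta$ extends in $\Omega\setminus D'$, a contradiction.
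\end{proof}

\begin{definition}\label{d:robust}
A set $A\subseteq S$ is \emph{$n$-robust} if $(A\cup\tau)\setminus(\sigma\cup T)$ is $(n-1)$-connected for all simplices $\tau,\sigma$ of $N$ and all negligible $T$.
\end{definition}

If $N$ is $n$-avoidant and satisfies Theorem~\ref{t:main}(i), then $S$ is $n$-robust.

\begin{proposition}\label{p:rho}
If $A$ is $n$-robust, then there are a constant $c$ and a continuous map $\rho_A:\Sigma^{(n)}\to V$ such that the ray from $1$ to $\rho_A(x)$ passes within $c$ of $x$ and crosses only finitely many walls with labels outside $A$.
\end{proposition}
\begin{proof}
\emph{Carriers.} For a cube $e$ with $w=w(e)$, let $\Omega_e$ be spanned by the vertices $v\geq w$ such that each wall separating $w$ from $v$ has its label in $A$ or crosses $e$. This subcomplex is convex, and $\Out_{\Omega_e}(v)=(A\cup\tau)\setminus\In(v)$ for some set $\tau$ of labels of $e$. Let $\Gamma_e\subseteq\Omega_e$ be spanned by the vertices $v$ with $w\ll v$. By Lemmas~\ref{l:barrier}(ii) and~\ref{l:lower}, $\Gamma_e$ is $(n-1)$-connected.

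For each cube $e'\subseteq\Omega_e$, in particular for each face of $e$, we have $\Omega_{e'}\subseteq\Omega_e$ and $\Gamma_{e'}\subseteq\Gamma_e$. Moreover, $w^{-1}\Gamma_e$ depends only on $w^{-1}e$ and $\In(w)$.

\step{One step} By induction on skeleta we construct a cellular map $\theta:\Sigma^{(n)}\to\Sigma^{(n)}$ with $\theta(e)\subseteq\Gamma_e$. We choose the extension $w^{-1}\theta w$ over $w^{-1}e$ so that it depends only on $w^{-1}e$, on $\In(w)$ and on its boundary values. By induction, only finitely many such maps occur. Hence there is $c_0$ with the following property. If $v$ is a vertex of the smallest subcomplex containing $\theta(e)$, then $w(e)\ll v$ is witnessed by a barrier whose bounded set from Lemma~\ref{l:barrier}(i) lies within $c_0$ of $w(e)$.

\step{The limit} For $x\in\Sigma^{(n)}$ let $e_j$ be the smallest cube containing $\theta^j(x)$, and put $w_j=w(e_j)$. Then $w_j\ll w_{j+1}$, with a barrier $k^j_1\supsetneq\dots\supsetneq k^j_6$ as above, and $\theta^i(x)\in k_6^j$ for $i>j$. Every geodesic from $1$ to $k_3^j$ passes within $c_0$ of $w_j$, and $w_j$ has length at least $j$. Hence $\diam_\delta k_3^j\to0$, uniformly in $x$. So $\theta^j$ converges uniformly to a continuous map $\rho_A:\Sigma^{(n)}\to X$.

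The ray to $\xi=\rho_A(x)$ is the limit of the geodesics $[1,\theta^j(x)]$, which end in $\Omega_{e_0}$. So it passes within $c_0$ of $w_0$. Each wall that it crosses separates $1$ from $w_0$, crosses $e_0$, or has its label in $A$.

\step{Visibility} We have $\xi\in\partial k_6^j$, so $\xi\notin\partial(k_5^j)^*$ by Lemma~\ref{l:vis}(iii). Let $C_i$ be convex sets with $d(1,C_i)\to\infty$ and $\delta(\xi,C_i)\to0$. For fixed $j$ and large $i$, the set $C_i$ meets $k_5^j$ and misses the bounded set of the $j$-th barrier. Hence $C_i\subseteq k_3^j$. It follows that $\diam_\delta C_i\to0$.
\end{proof}

\begin{corollary}\label{c:lc}
If $A$ is $n$-robust, then $X$ is $LC^{n-1}$, both $X$ and $V$ are $(n-1)$-connected, and every map $I^n\to X$ is a uniform limit of maps into $\im\rho_A$.
\end{corollary}
\begin{proof}
Since $\delta(x,\rho_A(x))\to0$ as $x\to\infty$, the map $\rho_A$ extends continuously by the identity of $X$. Let $\beta:S^k\to X$ with $k<n$. Extend it over the disk by following the rays from $1$ down to radius $R$ and then coning geodesically to one of the points reached. By cellular approximation, move the open disk a bounded distance into $\Sigma^{(n)}$, and then apply $\rho_A$. This extends $\beta$ by a map sending the open disk into $V$. If $R$ is large and the rays of $\beta$ are within distance $1$ of one another at radius $R$, then the extension has small diameter. This proves the first two claims.

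For the last one, project the given map along rays to a large sphere, move it into $\Sigma^{(n)}$, and apply $\rho_A$.
\end{proof}

\subsection{Construction}

Let $N_R$ be the flag complex whose vertices are the halfspaces of depth $R$, two of them being adjacent when they intersect. It is finite, and $N_1=N$.

\begin{definition}\label{d:disp}
Let $L$ be a triangulation of $N^{(n)}$ in which all the sets $\{x_s=1\}$ and $\{x_s=\frac12\}$ are subcomplexes, and let $R\geq2$. An \emph{$n$-transversal} is a simplicial map $\lambda:L\to N_R$ such that, for each vertex $v$ of $L$ and each $s\in S$,
\[\lambda(v)\cap h_s\neq\emptyset\ \text{ if }v_s=1,\qquad \lambda(v)\cap h_s^*\neq\emptyset\ \text{ if }v_s=\tfrac12.\]
The nerve $N$ is \emph{$n$-displaceable} if there are $\ell\geq1$ and $n$-transversals $\lambda,\lambda'$ such that, for all vertices $v,v'$,
\begin{enumerate}[(a)]
\item $u\lambda(v)\cap\lambda'(v')=\emptyset$ whenever $\|u\|\leq2\ell$, and
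\item $\lambda(v)$ and $\lambda'(v')$ miss each halfspace of depth $\ell+1$ whose wall crosses two disjoint walls $m_s,m_t$.
\end{enumerate}
\end{definition}

\begin{remark}
If $W$ is hyperbolic, then (b) is void and one may take $\ell=1$. Indeed, by (W5) a halfspace as in (b) gives two disjoint walls crossing both $m_s$ and $m_t$, and the four reflections generate $D_\infty\times D_\infty$. In general, for given $\ell$, $R$ and $L$ there are finitely many candidates for $\lambda,\lambda'$, and each can be checked by a computation in $W$.
\end{remark}

A \emph{continuous transversal} is a map $f:N^{(n)}\to X$ such that $f(x)\in\partial h_s$ whenever $x_s=1$, and $f(x)\in\partial h_s^*$ whenever $x_s=\frac12$.

\begin{lemma}\label{l:cont}
Every $W$-invariant $(n-1)$-connected set $M\subseteq X$ contains the image of a continuous transversal. Given an $n$-transversal $\lambda$, this image can be taken inside $\bigcup_v\partial\lambda(v)$.
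\end{lemma}
\begin{proof}
To a simplex $\alpha_0\subset\dots\subset\alpha_j$ of the barycentric subdivision of $L$ assign the following halfspaces: the $h_s$ with $\alpha_j\subseteq\{x_s=1\}$, the $h_s^*$ with $\alpha_j\subseteq\{x_s=\frac12\}$ and, if $\lambda$ is given, the $\lambda(v)$ with $v\in\alpha_0$. Any two of them are nested or have crossing walls. This follows from (W1) and (W4), since $\lambda(v)$ misses both $1$ and $s$. By Lemma~\ref{l:fold}, the intersection of $M$ with their boundaries is $(n-1)$-connected. These intersections decrease on passing to faces, so a map carried by them can be built by induction on skeleta.
\end{proof}

\begin{theorem}\label{t:ddp}
If $S$ is $n$-robust and $N$ is $n$-displaceable, then $X$ has the disjoint $n$-disks property.
\end{theorem}
\begin{proof}
Let $\ell,\lambda,\lambda'$ be as in Definition~\ref{d:disp}. By Corollary~\ref{c:lc} and Lemma~\ref{l:cont} there are continuous transversals $f,g$ with images in $V\cap\bigcup_v\partial\lambda(v)$ and $V\cap\bigcup_v\partial\lambda'(v)$, respectively.

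\step{Folding} Let $p_t$ be the fold onto $\partial h_t^*$. For $w\in W$ and $x\in N^{(n)}$ put
\[I(w,x)=\{t\in\In(w):x_t\geq\tfrac12\},\qquad F(wx)=w\cdot\Big(\prod_{t\in I(w,x)}p_t\Big)\big(f(x)\big).\]
The folds in the product commute, since $\In(w)$ is a simplex. If $x_t=\frac12$, then $p_t$ fixes $f(x)$. So the formula is continuous in $x$.

Suppose that $x_s=1$ and $ws>w$. All elements of $I(w,x)$ lie in the support of $x$, so they are adjacent to $s$. Hence $I(ws,x)=I(w,x)\cup\{s\}$, and the folds indexed by $I(w,x)$ keep $f(x)$ in $\partial h_s$, where $p_s$ acts as $s$. So the formula gives the same value for $w$ and for $ws$. Thus $F:W\cdot N^{(n)}\to V$ is well defined and continuous. Furthermore, in this situation
\begin{equation}\label{e:F}
F(wx)\in\partial(wh_s),\qquad F(wx)=w_1f(x)\ \text{ for some }w_1\leq w\text{ adjacent to the wall }wm_s.
\end{equation}
Define $G$ from $g$ in the same way.

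For $r\geq2$ let $B_r$ be the frontier of $K_r$ in $\Sigma$. Its intersections with the cubes form a regular cell structure on it, with $n$-skeleton $B_r^{(n)}=B_r\cap\Sigma^{(n+1)}\subseteq W\cdot N^{(n)}$. We show that, for large $r$, any $n$-disk can be approximated in $F(B_r^{(n)})$ and in $G(B_r^{(n)})$, and that these two sets are disjoint.

\step{Approximation} Let $c:I^n\to X$. By Corollary~\ref{c:lc} we may assume that $\im c\subseteq V$. By (W3), the ray from $1$ to $c(z)$ meets $B_r$ in a single point $b(z)$, which depends continuously on $z$. This point lies on the wall of a halfspace $h$ of depth $r$, and $c(z)\in\partial h$. Cellular approximation gives $b':I^n\to B_r^{(n)}$ with $b'(z)$ in the smallest cube containing $b(z)$. So $b'(z)$ lies on the wall of a halfspace $h'$ of depth $r$ that meets $h$. By \eqref{e:F}, $F(b'(z))\in\partial h'$. Applying Lemma~\ref{l:vis}(i) to $h$ and then to $h'$, we see that $F\circ b'\to c$ uniformly as $r\to\infty$. The same holds for $G$.

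\step{Disjointness} Suppose that $\xi\in F(B_r^{(n)})\cap G(B_r^{(n)})$. By \eqref{e:F}, $\xi=w_1f(x)=w_2g(y)$ for some vertices $w_1,w_2$ of $K_r$, where $w_i$ is adjacent to the wall of a halfspace of depth $r$ with $\xi$ in its boundary. Let $h$ be this halfspace for $w_1$, and choose $h_0\supseteq h$ of depth $r-1$.

The vertex $w_1$ lies in $h_0$. No wall separates it from the wall of $h_0$, since otherwise $w_1$ would lie in a halfspace of depth at least $r$. So the walls of $h$ and $h_0$ are $w_1m_s$ and $w_1m_t$, where $m_s,m_t$ are disjoint.

Let $k$ be a halfspace with $w_1\notin k$, $w_2\in k$ and $\xi\in\partial k$, and let $m$ be its wall. Since $\xi\in V$, Lemma~\ref{l:vis}(iii) shows that $k$ meets $h$. Also $w_1s\in k^*\cap h$, $w_1\in k^*\cap h^*$ and $w_2\in k\cap h^*$. Hence $m$ crosses the wall of $h$. If $m$ did not cross the wall of $h_0$, it would lie in the interior of $h_0$ and bound a halfspace of depth at least $r$. This is impossible, because $m$ separates two vertices of $K_r$.

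Thus the wall of $w_1^{-1}k$ crosses $m_s$ and $m_t$, and $f(x)\in\partial(w_1^{-1}k)$. If $w_1^{-1}k$ had depth greater than $\ell$, then by (W5) it would lie in a halfspace as in condition (b). By Lemma~\ref{l:vis}(iii) this halfspace would meet some $\lambda(v)$, contrary to (b). So $w_1^{-1}k$ has depth at most $\ell$.

Consequently, in a family of pairwise disjoint walls separating $w_1$ from $w_2$, at most $\ell$ have $\xi$ on the side of $w_2$. Symmetrically, at most $\ell$ have $\xi$ on the side of $w_1$. So $u=w_2^{-1}w_1$ satisfies $\|u\|\leq2\ell$ and $uf(x)=g(y)$. By Lemma~\ref{l:vis}(iii), some $u\lambda(v)$ meets some $\lambda'(v')$. This contradicts (a).
\end{proof}

\subsection{Proof of the main theorem}\label{s:proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
\emph{Sufficiency.} Under (i), $\dim X\leq n$ by \eqref{e:dim}, and $S$ is $n$-robust. By Corollary~\ref{c:lc}, $X$ is $(n-1)$-connected and $LC^{n-1}$. By (ii) and Theorem~\ref{t:ddp} it has the disjoint $n$-disks property. So Proposition~\ref{p:bes} applies.

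\step{Necessity of (i)} Assume from now on that $X\cong\mu^n$. The cohomology vanishes by \eqref{e:dim}. If there is a wide set, the connectivity is the case $T=\emptyset$ of $n$-avoidance. So let $W$ be hyperbolic.

Put $Y=\bigcap_{t\in\sigma}\partial h_t^*$, and $Y_s=Y\cap\partial h_s$ for $s\notin\sigma$. The closed sets $Y_s$ cover $Y$, since a ray from $1$ to a point of $Y$ leaves $C_0$ across some $m_s$ with $s\notin\sigma$. By Lemmas~\ref{l:fold} and~\ref{l:vis}(iii), this cover has nerve $N\setminus\sigma$, and $Y$ and all non-empty intersections of the $Y_s$ are $(n-1)$-connected. Hence there is $j:(N\setminus\sigma)^{(n)}\to Y$ with $j(x)\in Y_s$ whenever $x_s=1$.

Enlarge the $Y_s$ to open sets with the same nerve, and let $\pi:Y\to N\setminus\sigma$ be given by a partition of unity. Both $x$ and $\pi j(x)$ lie in the closed star in $N\setminus\sigma$ of the simplex $\{s:x_s=1\}$. Stars are contractible, so $\pi j$ is homotopic to the inclusion. As $Y$ is $(n-1)$-connected, so is $N\setminus\sigma$.

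\step{Necessity of (ii)} Now $S$ is $n$-robust. By Corollary~\ref{c:lc}, $X\setminus V$ is a countable union of $Z_n$-sets. The pairs of maps $I^n\to X$ with disjoint images form an open dense set. So, by the Kuratowski--Ulam theorem, there is a dense sequence of maps $c_i:I^n\to X$ whose images are $Z_n$-sets. Put
\[E=(X\setminus V)\cup\bigcup\nolimits_iW\cdot\im c_i.\]
By Lemmas~\ref{l:Z} and~\ref{l:cont} there is a continuous transversal $f$ into $X\setminus E$. Its image misses all the $c_i$, so it is a $Z_n$-set. By the same lemmas there is a continuous transversal $g$ into $X\setminus(E\cup W\cdot\im f)$.

The compact set $Y=\im f\cup\im g$ lies in $V$. By Lemma~\ref{l:vis}(i),(ii) we can choose $\ell$ so that $Y$ misses the closures of the finitely many halfspaces in Definition~\ref{d:disp}(b).

For $R\geq2$, the open sets $X\setminus\partial h^*$, with $h$ of depth $R$, cover $X$. Take $L$ so fine that $f$ maps the closed star of each vertex $v$ into one of these sets, and let $\lambda(v)$ be the corresponding $h$. By Lemma~\ref{l:vis}(iii), $\lambda$ is an $n$-transversal. Define $\lambda'$ from $g$ likewise. By Lemma~\ref{l:vis}(i), for large $R$ all the $\lambda(v)$ and $\lambda'(v')$ lie in prescribed neighbourhoods of $\im f$ and $\im g$ in $\overline\Sigma$. This gives (b). It also gives (a), because $u\cdot\im f$ misses $\im g$ for each of the finitely many $u$ with $\|u\|\leq2\ell$.
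\end{proof}

\begin{remark}
\begin{enumerate}[(i)]
\item For hyperbolic groups Theorem~\ref{t:main} has no further assumption. For $n=1$ its two conditions are then together equivalent to those of \cite{DKS}, since both describe the same groups.
\item We have no characterisation for nerves that are not $n$-avoidant. There, disks may be forced through boundaries of product subgroups, where halfspaces do not give small neighbourhoods, and the approximation step of Theorem~\ref{t:ddp} breaks down.
\end{enumerate}
\end{remark}

\section{Applications}\label{s:app}

\subsection{Nerves with two robust subcomplexes}

\begin{theorem}\label{t:robust}
Let $N$ be a flag complex with two disjoint $n$-robust sets of vertices. If $H^k(N\setminus\sigma)=0$ for all simplices $\sigma$ and all $k>n$, then $\bd W_N\cong\mu^n$.
\end{theorem}
\begin{proof}
Let $A,B$ be the two sets. Every ray crosses infinitely many walls, so $\im\rho_A\cap\im\rho_B=\emptyset$. Corollary~\ref{c:lc} and \eqref{e:dim} now give all the conditions of Proposition~\ref{p:bes}.
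\end{proof}

\begin{corollary}\label{c:random}
Fix $n\geq1$. Take $n+1$ disjoint sets of $m$ vertices, and join each pair of vertices from different sets independently with probability $\frac12$. With probability tending to $1$ as $m\to\infty$, the resulting flag complex $N$ is $n$-avoidant and $\bd W_N\cong\mu^n$.
\end{corollary}
\begin{proof}
We first show that for each $j\geq0$ there is $q_j$ with the following property. A flag complex whose vertices are divided into $j+1$ independent parts is $(j-1)$-connected, provided that any at most $q_j$ vertices outside a part have a common neighbour in that part. This is clear for $j=0$. For $j>0$ cover the complex by the stars of the vertices of one part. If $q_j$ is large, an intersection of $i$ stars with $2\leq i\leq j+1$ is non-empty and, by induction, $(j-2)$-connected. The nerve of this cover has complete $j$-skeleton, so the claim follows from the nerve theorem \cite[Theorem 10.6]{Bjo}.

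Split each part of $N$ into two almost equal halves, obtaining $S=A\sqcup B$, and fix a large $q$. By a union bound, the following holds with probability tending to $1$. For all disjoint sets $U,U'$ of at most $q$ vertices, each half of each part disjoint from $U$ has a vertex outside $U'$ which is adjacent to all of $U$ and to none of $U'$. We deduce that $Z=A'\setminus(\sigma\cup T)$ is $(n-1)$-connected whenever $A'$ contains $A$ or $B$, $\sigma$ is a simplex and $T$ is negligible. Since $\dim N\leq n$, this suffices.

If $T\neq\emptyset$, choose a non-adjacent pair in each join factor of a wide set containing $T$, and let $Q$ consist of these four vertices. Each vertex of $T$ is adjacent to both members of one of the pairs. If $T=\emptyset$, put $Q=\emptyset$. Let $\tau\subseteq Q\cap Z$ be a simplex, and put $Z_\tau=(Z\setminus Q)\cap\lk(\tau)$, with $Z_\emptyset=Z\setminus Q$. The simplex $\tau$ contains at most one member of each pair. So the above property, with $U\supseteq\tau$ and $U'=\sigma\cup(Q\setminus\tau)$, provides common neighbours in $Z_\tau$. By the first paragraph $Z_\tau$ is $(n-1-|\tau|)$-connected, where $|\tau|$ is the number of vertices. Finally, $Z$ is obtained from $Z_\emptyset$ by attaching, in order of dimension, the contractible complexes $\tau*Z_\tau$ along the $(n-2)$-connected complexes $\partial\tau*Z_\tau$.
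\end{proof}

\subsection{Boundaries of dimension 2}

In dimension 1, a hyperbolic group with inseparable nerve and 1-dimensional boundary has boundary $\mu^1$ as soon as this boundary contains one non-planar graph \cite{Dan}. The next result shows that nothing similar holds in dimension 2.

\begin{theorem}\label{t:sharp}
Let $\mathcal N$ be the class of flag no-$\square$ complexes that satisfy Theorem~\ref{t:main}(i) with $n=2$.
\begin{enumerate}[(i)]
\item For each $k\geq2$ there is $N\in\mathcal N$ with $\bd W_N\not\cong\mu^2$ which has both of the following properties.
\begin{enumerate}[(a)]
\item $N\setminus E$ is simply connected whenever $E$ is a simplex, a full suspension of a simplex, or a set of at most $k$ vertices.
\item $N$ has a full subcomplex $M$ with $\bd W_M\cong\mu^2$.
\end{enumerate}
\item No algorithm decides, given $N\in\mathcal N$, whether $\bd W_N\cong\mu^2$.
\end{enumerate}
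\end{theorem}

All these boundaries are 2-dimensional, simply connected and $LC^1$, by \eqref{e:dim} and Corollary~\ref{c:lc}. Part (ii) implies that $R$ and the size of $L$ in Definition~\ref{d:disp} admit no bound computable from $N$. Both parts use one construction.

\begin{lemma}\label{l:real}
From a finite presentation of a group $G$ and a finite family $(g_t)_{t\in T}$ of its elements one can algorithmically construct a 2-dimensional flag no-$\square$ complex $P$, with $T\subseteq P^{(0)}$, such that $Y=P\setminus T$ satisfies the following.
\begin{enumerate}[(i)]
\item $\pi_1Y=G$, the link $\Gamma_t$ of $t$ is a cycle in $Y$ representing the conjugacy class of $g_t$, and no simplex of $P$ meets two of the sets $\Gamma_t\cup\{t\}$.
\item For each simplex $\sigma$ of $Y$, the complex $Y\setminus\sigma$ is connected and $\pi_1(Y\setminus\sigma)\to\pi_1Y$ is an isomorphism.
\item $Y$ has a full subcomplex homeomorphic to $S^2$.
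\end{enumerate}
\end{lemma}
\begin{proof}
\emph{The initial complex.} Adding generators, assume that the $g_t$ are distinct generators. Take a closed orientable surface with standard curves $a_i,b_i$, one pair for each generator. Attach disks along the $b_i$ and along curves representing the relators as words in the $a_i$, all in general position. The result has fundamental group $G$ and contains disjoint circles $\Gamma_t$ representing the $g_t$. Triangulate it with $\Gamma=\bigcup_t\Gamma_t$ as a subcomplex. Each vertex link is a 2-connected graph.

Now apply twice the subdivision of \cite{Dra}, see also \cite[Section 4.1]{Dan}. It bisects each edge and places in each face an inner triangle, each vertex of which is joined to one corner and to the midpoints of the two sides at that corner. It yields a flag no-$\square$ complex and makes 1-dimensional subcomplexes full. Call the result $Y_1$. Since $\Gamma$ is full after the first subdivision, the neighbours in $\Gamma$ of any vertex of $Y_1\setminus\Gamma$ form a simplex. Each triangle of $Y_1$ has at most one edge in the previous 1-skeleton. So each edge of a vertex link has an endpoint of degree 2, and links stay connected after removing a simplex.

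\step{Punctures} Let $\sigma\neq\emptyset$ be a simplex of $Y_1$. The union of the stars of its vertices is contractible, since their intersections are stars of faces. It meets $Y_1\setminus\sigma$ in the graph
\[\Theta_\sigma=\bigcup\nolimits_{a\in\sigma}(\lk(a)\setminus\sigma).\]
The terms of this union are connected. Any two of them meet, since each edge lies in at least two triangles. So $\Theta_\sigma$ and $Y_1\setminus\sigma$ are connected. By no-$\square$, two adjacent vertices of $\Theta_\sigma$ have a common neighbour in $\sigma$, so $\Theta_\sigma$ is an induced subgraph. By van Kampen's theorem, $\pi_1Y_1$ is the quotient of $\pi_1(Y_1\setminus\sigma)$ by the full cycles of length at least 5 that lie in $\Theta_\sigma$.

\step{Caps} A \emph{cap} on such a cycle $\gamma$ is the following disk. For each edge of $\gamma$ add a vertex adjacent to both its ends, join the vertices added for consecutive edges, and cone off the resulting cycle. A cap is flag and no-$\square$. Let $Y$ be obtained from $Y_1$ by attaching two caps to each full cycle of length at least 5 contained in some $\Theta_\sigma$. These cycles are null-homotopic, so $\pi_1Y=G$. Two caps on one cycle give (iii).

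Each cap is full in $Y$, and the neighbours in $Y_1$ of a new vertex form a simplex. So a square through a new vertex either has a diagonal or lies in one cap. Hence $Y$ is flag and no-$\square$.

Let $\sigma$ be a simplex of $Y$. If $\sigma$ meets a cap $\Delta$ on $\gamma$, then $\gamma\setminus\sigma\to\Delta\setminus\sigma$ is a homotopy equivalence. Also, $\sigma$ contains new vertices of at most one cap. So, up to homotopy, $Y\setminus\sigma$ is $Y_1\setminus\sigma$ with at least one 2-cell attached along each capped cycle that misses $\sigma$. This gives (ii).

\step{Cones} Let $P$ be $Y$ with a cone with apex $t$ attached to each $\Gamma_t$. No vertex outside $\Gamma_t\cup\{t\}$ is adjacent to two non-adjacent vertices of $\Gamma_t$, so no square is created. The last claim of (i) holds because $\Gamma$ is full.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:sharp}]
\emph{The nerves.} Given $P$ as in Lemma~\ref{l:real} and $k\geq2$, define $N$ by replacing each vertex of $Y$ with $k+1$ mutually adjacent copies. Copies of different vertices are adjacent when the originals are. Then $N$ is flag and no-$\square$. Each full subcomplex of $N$ is homotopy equivalent to its image in $P$, so its cohomology vanishes above degree 2. Choosing one copy of each vertex, we regard $P$ as a subcomplex of $N^{(2)}$.

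By Lemma~\ref{l:real}, for a simplex $\sigma$ of $P$ the complex $P\setminus\sigma$ is connected. Its fundamental group is the quotient of $G$ by those $g_t$ for which $\sigma$ misses $\Gamma_t\cup\{t\}$. Hence $N\in\mathcal N$ provided that any $|T|-1$ of the $g_t$ normally generate $G$.

If $X\cong\mu^2$, then by Subsection~\ref{s:proof} there are two continuous transversals with disjoint images. For a continuous transversal $f$, define a proper map $\varphi_f:P\times[0,\infty)\to\Sigma$ by letting $\varphi_f(x,\cdot)$ be the ray from $x\in C_0$ to $f(x)$. If $x_s=1$, this ray lies in $h_s$. In particular $\varphi_f$ misses the vertex $1$.

\step{Part (i)} Take a prime $p\geq2k$, the group $G=\F_p^k$, and $2k$ distinct vectors $g_t$ of the form $(1,a,\dots,a^{k-1})$. Any $k$ of them form a basis, so $N\in\mathcal N$.

For $E$ as in (a), the complex $N\setminus E$ is homotopy equivalent to $P\setminus E'$, where $E'$ consists of the vertices all of whose copies lie in $E$. If $|E|\leq k$, then $E'\subseteq T$, and the remaining $g_t$ generate $G$. Suppose that $E$ is the suspension of a non-empty simplex. A suspension point has no other copy in $E$, since that copy would be adjacent to both suspension points. At most one suspension point lies in $T$. So $E'$ is a simplex. This proves (a).

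For (b), let $M$ be spanned by all copies of the vertices of the sphere from Lemma~\ref{l:real}(iii). Two disjoint copies of the sphere are 2-robust in $M$, so Theorem~\ref{t:robust} applies.

It remains to show that any two continuous transversals $f,f'$ have intersecting images. We use coefficients in $\F_p$. A 2-cycle $z$ of $N$ determines, for each $t\in T$, a class $z(t)\in H_1(\lk(t))=\F_p$. These classes satisfy $\sum_tz(t)g_t=0$ in $H_1(N\setminus T)=G$. So the vector $(z(t))_{t\in T}$ is zero or has at least $k+1$ non-zero entries. In particular, two non-zero such vectors have at least two non-zero positions in common. By the exact sequence of $(P,Y)$, some 2-cycle $z$ of $P$ has a non-zero vector.

The cone over $z$ in $C_0$, together with $\varphi_f(z\times[0,\infty))$, is a locally finite 3-cycle in $\Sigma$. Its class in $H_3(\Sigma,\Sigma\setminus\{1\})=H_2(N)$ is that of $z$. Move it a bounded distance to a cellular cycle $c$. The support of $c$ accumulates in $X$ only on $\im f$. At each vertex $w$, the cubes of $c$ define a 2-cycle $c_w$ in the link $N$. We have $c_w(t)=\pm c_{wt}(t)$, since both classes are read from the cubes containing the edge $[w,wt]$. Also $c_1(t)=\pm z(t)$. Define $c'$ from $f'$ in the same way.

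Suppose that the vectors of $c_w$ and $c'_w$ are both non-zero. Then there are two choices of $t$ with $c_w(t)\neq0\neq c'_w(t)$, and for each of them both vectors at $wt$ are again non-zero. Starting from $1$, we obtain a ray in the tree $\Sigma_T\subseteq\Sigma$ which lies in the supports of both $c$ and $c'$. Its endpoint belongs to $\im f\cap\im f'$.

\step{Part (ii)} Triviality of $G$ is undecidable for finitely presented groups $G$ given together with an element $g$ that normally generates $G$. This is the Adian--Rabin construction in the form of \cite[Lemma 3.6]{Mil}. Take $T=\{s,t\}$ and $g_s=g_t=g$, so that $N\in\mathcal N$. We claim that $X\cong\mu^2$ if and only if $G=1$.

Let $G=1$, and let $A$ be a copy of the vertex set of $Y$. The image of $(A\cup\tau)\setminus\sigma$ in $P$ is $Y\setminus\sigma'$, for some simplex $\sigma'$, with at most two cones attached along connected subcomplexes. It is simply connected by Lemma~\ref{l:real}(ii). So two disjoint such copies are 2-robust, and Theorem~\ref{t:robust} applies.

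Let $G\neq1$, so that $g\neq1$. We show that the image of every continuous transversal $f$ contains the endpoint $(st)^\infty$ of the line $\Lambda=\Sigma_T$. Suppose that it does not. Consider the disk $\Delta=\{x\in P:x_s=1\}$. The set $f(\Delta)\subseteq\partial h_s$ misses both ends of $\Lambda$, so $\varphi_f(\Delta\times\{r\})$ misses $\Lambda$ for large $r$. The set $\varphi_f(\partial\Delta\times[0,r])$ lies in the union of the $h_u$ with $u\in\Gamma_s$, so it also misses $\Lambda$. Hence $\partial\Delta$ is null-homotopic in $\Sigma\setminus\Lambda$.

Now define a map $\Sigma\setminus\Lambda\to N\setminus T$ as follows. Apply the nearest point projection onto the convex set $W_T\cdot C_0$, whose frontier misses $\Lambda$. Then apply the quotient map to $C_0$, forget the coordinates $x_s,x_t$, and rescale. This map takes $\partial\Delta$ homeomorphically onto $\Gamma_s$. So $g=1$ in $\pi_1(N\setminus T)=G$, a contradiction.
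\end{proof}

\end{document}
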